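\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\nn}{\mathbb N}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\rT}{\mathrm T}
\newcommand{\rG}{\mathrm G}
\newcommand{\cS}{\mathcal S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Counting contingency tables by blocks]{Counting contingency tables by blocks:\\ an elementary proof of the Lyu--Pak theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Lyu--Pak asymptotics for the number of
contingency tables with margins $Cn$ and $BCn$, which has a phase transition at
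$B_c=1+\sqrt{1+1/C}$. The pigeonhole principle reduces the count to a product of four
binomial coefficients, and the rest is calculus in one variable. The proof also corrects
the third order term of the original statement and settles the critical case $B=B_c$.
\end{abstract}

\maketitle

\section{Introduction}

A special case of a hard counting problem can be easy for reasons that the general
theory does not use. This paper is about one such case. Contingency tables are hard to
count in general, but when the margins take only two values, their number can be
estimated by hand, with enough precision to exhibit a phase transition.

Let $\nn=\{0,1,2,\ldots\}$, and let $\ba\in\nn^m$ and $\bb\in\nn^n$ have the same sum~$N$.
We write $\rT(\ba,\bb)$ for the number of \emph{contingency tables} with \emph{margins}
$(\ba,\bb)$, that is, of $m\times n$ matrices over $\nn$ with row sums $a_i$ and column
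sums~$b_j$. Good's \emph{independence heuristic}~\cite{Good} approximates this number by
\begin{equation}\label{eq:G}
\rG(\ba,\bb):=\binom{N+mn-1}{N}^{-1}\,\prod_{i=1}^m\binom{a_i+n-1}{a_i}\,
\prod_{j=1}^n\binom{b_j+m-1}{b_j}.
\end{equation}
For square tables with equal linear margins, the heuristic is off by only a constant
factor, as shown by Canfield and McKay~\cite{CM}. When two different linear margins each
occur a positive fraction of the time, Barvinok~\cite{B2} showed that it can be too small
by a factor exponential in~$n^2$. Lyu and Pak~\cite{LP} treated the case in between.
Their main theorem has the following qualitative consequence.

\begin{corollary}[Lyu--Pak]\label{cor:main}
Fix $0<\de<1$ and $B>0$. Let $\ba=\bb$ consist of $\lfloor n^\de\rfloor$ entries
$\lfloor Bn\rfloor$ and $n$ entries~$n$. Then the limit
$$
\lim_{n\to\infty}\,\frac1{n^{1+\de}}\,\log\frac{\rT(\ba,\bb)}{\rG(\ba,\bb)}
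$$
is zero for $B\le 1+\sqrt2$, and is positive for $B>1+\sqrt2$.
\end{corollary}

The proof in~\cite{LP} has two substantial inputs. One is Barvinok's estimate of
$\rT(\ba,\bb)$ in terms of the \emph{typical table}~\cite{B2,B3}, which rests on matrix
scaling and the van der Waerden bound for permanents. The other is the asymptotic
analysis of this table by Dittmer, Lyu and Pak~\cite{DLP}. For later work on these tools,
see~\S\ref{ss:other}.

We need neither input, nor any substitute for them beyond Stirling's and Taylor's formulas
and one elementary lemma, which we prove. The idea is to cut the table into four blocks,
and to keep only the total of each group of rows and each group of columns. The matrices
with these totals are easy to count. They have only $e^{O(n\log n)}$ different margins,
and by the lemma, the margins we want are the most frequent ones. Thus the easy count is
already accurate to within the error term of the theorem.

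\section{Main results}

\subsection{Barvinok margins}
Fix $0<\de<1$ and $B,C>0$. The \emph{Barvinok margins} are
$$
\ba=\bb=\bigl(\,\underbrace{\lfloor BCn\rfloor,\ldots,\lfloor BCn\rfloor}_{\lfloor n^\de\rfloor},\,
\underbrace{\lfloor Cn\rfloor,\ldots,\lfloor Cn\rfloor}_{n}\,\bigr).
$$
Following~\cite{LP}, we denote $\rT(\ba,\bb)$ and $\rG(\ba,\bb)$ for these margins by
$\rT_{n,\de}(B,C)$ and $\rG_{n,\de}(B,C)$. Put $B_c:=1+\sqrt{1+1/C}$, and
$$
f(x):=(x+1)\log(x+1)-x\log x,\qquad h(y):=2f(y)-y\log\Bigl(1+\frac1C\Bigr),
$$
where $0\log 0=0$. All estimates are for $n\to\infty$, with implied constants depending
only on $B$, $C$ and~$\de$.

\begin{theorem}[Main theorem, cf.~{\cite[Thm~2.1]{LP}}]\label{thm:main}
Fix $0<\de<1$ and $B,C>0$.

\smallskip\noindent
$(i)$ If $B<B_c$, then
$$
\log\rT_{n,\de}(B,C)=f(C)\,n^2+h(BC)\,n^{1+\de}+D\,n^{2\de}+O\bigl(n^{3\de-1}+n\log n\bigr),
$$
where
$$
D:=f(E)+E\log\frac{(1+C)(BC)^2}{C(BC+1)^2}-\frac{B^2C}{2(C+1)},\qquad
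E:=\frac{B^2(C+1)}{(B_c-B)(B_c+B-2)}\,.
$$

\smallskip\noindent
$(ii)$ If $B>B_c$, then
$$
\log\rT_{n,\de}(B,C)=f(C)\,n^2+h(B_cC)\,n^{1+\de}+(1-\de)\,n^{2\de}\log n+O\bigl(n^{2\de}+n\log n\bigr).
$$

\smallskip\noindent
$(iii)$ If $B=B_c$, then
$$
\log\rT_{n,\de}(B,C)=f(C)\,n^2+h(B_cC)\,n^{1+\de}+\frac{1-\de}{2}\,n^{2\de}\log n+O\bigl(n^{2\de}+n\log n\bigr).
$$
\end{theorem}

\subsection{Comparison with the original statement}
The range of parameters, the first two terms, and the error terms in $(i)$ and $(ii)$
are those of~\cite[Thm~2.1]{LP}.\footnote{All references to \cite{LP} are to the arXiv version.}
The third term differs in three places, where the printed statement needs a correction.

\begin{enumerate}
\item In~\cite{LP}, the constant $E$ is replaced by $CE$. We will see that $D$, viewed as
a function of~$E$, has its unique maximum at our value. Hence the printed $D$ is too
small unless $C=1$. Our $E$ agrees with~\cite[Thm~2.1]{DLP}. As a check, $E$ represents
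the mean entry in the corner block, so it should equal $C$ when $B=1$, and it does.

\item In~\cite{LP}, part $(ii)$ has no term $(1-\de)n^{2\de}\log n$. This term comes from
the corner block, which has about $n^{2\de}$ entries of order $n^{1-\de}$. The proof
of~\cite[Prop.~3.4]{LP} treats the contribution of each such entry as bounded.

\item In~\cite{LP}, the case $B=B_c$ is included in~$(i)$, although $E$ and $D$ are then
undefined. Part $(iii)$ takes its place.
\end{enumerate}

For $\de\le\frac12$, the third term is always $O(n\log n)$, so these differences
disappear into the error term. For $\de>\frac12$, they exceed the error term, and
Theorem~\ref{thm:main} shows that the printed formulas fail, except when $C=1$ and
$B<B_c$. In particular, Theorem~\ref{thm:main} contains the original statement in every
case where that statement is true.

\subsection{Critical correlation exponent}
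The corrections do not affect the comparison with the independence heuristic.
We include it because it takes only a few more lines.

\begin{theorem}[{\cite[Thm~2.2]{LP}}]\label{thm:corr}
Fix $0<\de<1$ and $B,C>0$. Then
$$
\lim_{n\to\infty}\,\frac1{n^{1+\de}}\,\log\frac{\rT_{n,\de}(B,C)}{\rG_{n,\de}(B,C)}=
\begin{cases}
\,0&\text{if }B\le B_c\,,\\
\,h(B_cC)-h(BC)>0&\text{if }B>B_c\,.
\end{cases}
$$
\end{theorem}

Corollary~\ref{cor:main} is the case $C=1$.

\section{Proof of Theorem~\ref{thm:main}}

We first show that making two margins more equal cannot decrease the number of tables.
This fact and its proof are known, see~\S\ref{ss:credit}.

\begin{lemma}\label{lem:balance}
Suppose $a_1>a_2$, and let $\ba'=(a_1-1,a_2+1,a_3,\ldots,a_m)$. Then
$\rT(\ba,\bb)\le\rT(\ba',\bb)$. By symmetry, the same holds for any two rows or any two columns.
\end{lemma}

\begin{proof}
Fix rows $3,\ldots,m$ of a table with margins $(\ba,\bb)$. This prescribes the sums
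$d_j:=x_{1j}+x_{2j}$ of the first two entries in each column, and these add up to
$d:=a_1+a_2$. The number of ways to fill in the first two rows so that the first has
sum $r$ is the coefficient $c_r$ in
$$
\sum_{r\in\mathbb Z}c_r\,t^r=\prod_{j=1}^n\bigl(1+t+\dots+t^{d_j}\bigr).
$$
We claim that $c_r$ is a nonincreasing function of $|r-d/2|$. Since $a_1\ge(d+1)/2$, this
gives $c_{a_1}\le c_{a_1-1}$, and the lemma follows by summing over the fixed rows.

The claim holds for the empty product. Suppose it holds for a product of degree~$d$, and
multiply by $1+t+\dots+t^\ell$. The new coefficients $c'_r=c_r+\dots+c_{r-\ell}$ are
symmetric about $(d+\ell)/2$. For $r\le(d+\ell)/2$, the integer $r$ is closer to $d/2$
than $r-\ell-1$ is, so $c'_r-c'_{r-1}=c_r-c_{r-\ell-1}\ge0$. This completes the induction.
\end{proof}

From now on, let
$$
k:=\lfloor n^\de\rfloor,\qquad \ve:=k/n,\qquad p:=\lfloor BCn\rfloor,\qquad
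q:=\lfloor Cn\rfloor,\qquad N:=kp+nq.
$$
Since $\ve\to0$, we may assume that $\ve B\le\frac12$ and $kp\le nq$. The number of ways to
fill $M\ge1$ cells with nonnegative integers of sum $u$ is $\binom{u+M-1}{u}$. For
$u,M=O(n^2)$, Stirling's formula gives
\begin{equation}\label{eq:stirling}
\log\binom{u+M-1}{u}=F(u,M)+O(\log n),
\end{equation}
where $F(u,M):=Mf(u/M)=(u+M)\log(u+M)-u\log u-M\log M$.

\begin{prop}\label{prop:blocks}
We have
$$
\log\rT_{n,\de}(B,C)=\max\,\bigl[\,k^2f(x)+2kn\,f(y)+n^2f(C-\ve y)\,\bigr]+O(n\log n),
$$
where the maximum is over the segment $I:=\{(x,y): x,y\ge0,\ \ve x+y=BC\}$.
\end{prop}

\begin{proof}
Let $\cS$ be the set of $(k+n)\times(k+n)$ matrices over $\nn$ with total~$N$, in which
the first $k$ rows have total~$kp$, and so do the first $k$ columns. Sort these matrices
by their margins. There are at most $(N+1)^{2(k+n)}$ classes, and the class with Barvinok
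margins is a largest one. Indeed, start with any class. If its first $k$ row sums are not
all equal to~$p$, then one is above $p$ and another is below~$p$. Move a unit from the
former to the latter. The margins get closer to the Barvinok margins in $\ell^1$, and by
Lemma~\ref{lem:balance} the new class is at least as large. The same step applies to the
last $n$ rows, whose average sum is~$q$, and to the columns. After finitely many steps
we reach the Barvinok margins. Therefore,
\begin{equation}\label{eq:pigeon}
(N+1)^{-2(k+n)}\,|\cS|\,\le\,\rT_{n,\de}(B,C)\,\le\,|\cS|.
\end{equation}

Now cut each matrix after the $k$-th row and the $k$-th column. It belongs to $\cS$ exactly
when, for some~$s$, both off-diagonal blocks have sum~$s$, the $k\times k$ corner block has sum
$kp-s$, and the $n\times n$ block has sum $nq-s$. Hence
\begin{equation}\label{eq:S}
|\cS|=\sum_{s=0}^{kp}\binom{kp-s+k^2-1}{kp-s}\binom{s+kn-1}{s}^{2}\binom{nq-s+n^2-1}{nq-s}.
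\end{equation}
There are $O(n^2)$ terms. By~\eqref{eq:pigeon}, the logarithm of the largest one is
$\log\rT_{n,\de}(B,C)+O(n\log n)$.

It remains to remove the rounding. Say that $s\in\{0,\ldots,kp\}$ \emph{matches}
$(x,y)\in I$ if $|s-kny|\le k$. Every $s$ has a match, given by $y=s/(kn)$, and every
point of $I$ has a match, given by $s=k\lfloor ny\rfloor$. For a matching pair,
$$
kp-s=k^2x+O(n),\qquad s=kny+O(n),\qquad nq-s=n^2(C-\ve y)+O(n).
$$
In the range $0\le u=O(n^2)$, changing $u$ by $O(n)$ changes $u\log u$ by $O(n\log n)$,
and the same is then true of $F(u,M)$ for $M\le n^2$. So by~\eqref{eq:stirling}, the
logarithm of the $s$-th term of~\eqref{eq:S} is
$k^2f(x)+2knf(y)+n^2f(C-\ve y)+O(n\log n)$, uniformly over matching pairs.
Taking maxima proves the proposition.
\end{proof}

We do not need to locate the maximum. In each case, an upper bound and one test point suffice.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
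From $f(x)=\log(1+x)+x\log(1+1/x)$ we get
\begin{equation}\label{eq:f}
f'(x)=\log\Bigl(1+\frac1x\Bigr),\qquad f''(x)=-\frac1{x(x+1)}\,,\qquad
0\le f(x)-\log(1+x)\le1.
\end{equation}
Let $\gamma:=\frac1{2C(C+1)}$. By Taylor's formula, uniformly for $0\le y\le BC$,
$$
n^2f(C-\ve y)=f(C)\,n^2-kn\,yf'(C)-\gamma k^2y^2+O(\ve k^2).
$$
Since $\ve k^2\le n^{3\de-1}$, Proposition~\ref{prop:blocks} becomes
\begin{equation}\label{eq:reduced}
\log\rT_{n,\de}(B,C)=f(C)\,n^2+\max_I\Phi+O\bigl(n^{3\de-1}+n\log n\bigr),
\end{equation}
where
$$
\Phi(x,y):=kn\,h(y)-\gamma k^2y^2+k^2f(x).
$$
The function $h$ is strictly concave, and $h'(y)=2\log(1+1/y)-\log(1+1/C)$ vanishes at
$y=1/\bigl(\sqrt{1+1/C}-1\bigr)=B_cC$. So $B_cC$ is the unique maximum point of~$h$.
The three cases correspond to its position relative to the interval $0\le y\le BC$.

\smallskip\noindent
$(i)$ Let $B<B_c$, so that $\la:=h'(BC)>0$. For $\mu>0$, the strictly concave function
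$f(x)-\mu x$ is maximal at $x=1/(e^\mu-1)$, where it equals
$\psi(\mu):=-\log(1-e^{-\mu})$. We have
$$
e^{-\la}=\frac{(1+C)(BC)^2}{C(BC+1)^2}\,,\qquad
\frac1{e^\la-1}=\frac{B^2(C+1)}{1/C+2B-B^2}=E,
$$
and therefore
$$
D=f(E)-\la E-\gamma(BC)^2=\psi(\la)-\gamma(BC)^2.
$$
Bound the concave function $kn\,h(y)-\gamma k^2y^2$ by its tangent line at $y=BC$.
Since $y-BC=-\ve x$ on~$I$, for large $n$ we obtain
\begin{align*}
\Phi(x,y)&\le kn\,h(BC)+k^2\bigl[f(x)-(\la-2\gamma BC\ve)\,x-\gamma(BC)^2\bigr]\\
&\le kn\,h(BC)+k^2\bigl[\psi(\la-2\gamma BC\ve)-\gamma(BC)^2\bigr]\\
&=kn\,h(BC)+Dk^2+O(\ve k^2).
\end{align*}
The point $x=E$, $y=BC-\ve E$ attains this bound up to $O(\ve k^2)$, because there
$h(y)=h(BC)-\la\ve E+O(\ve^2)$ and $y^2=(BC)^2+O(\ve)$.

\smallskip\noindent
$(ii)$ Let $B>B_c$. On $I$ we have $h(y)\le h(B_cC)$ and $x\le BC/\ve$. By~\eqref{eq:f},
$$
\Phi(x,y)\le kn\,h(B_cC)+k^2\log(1/\ve)+O(k^2).
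$$
The point $x=(B-B_c)C/\ve$, $y=B_cC$ attains this bound up to $O(k^2)$, again
by~\eqref{eq:f}.

\smallskip\noindent
$(iii)$ Let $B=B_c$. Write $x=w/\sqrt\ve$, so that $y=B_cC-w\sqrt\ve$. On $(0,B_cC]$ we have
$h''\le-2\kappa$ with $\kappa:=-f''(B_cC)>0$, and thus $h(y)\le h(B_cC)-\kappa\ve w^2$.
By~\eqref{eq:f}, we also have $f(x)\le\frac12\log(1/\ve)+1+w$. Since $1+w-\kappa w^2$ is
bounded above,
$$
\Phi(x,y)\le kn\,h(B_cC)+\tfrac12k^2\log(1/\ve)+O(k^2).
$$
The point with $w=1$ attains this bound up to $O(k^2)$, because there
$h(y)=h(B_cC)+O(\ve)$ and $f(x)\ge\frac12\log(1/\ve)$.

\smallskip
All three test points lie in $I$ for large~$n$, so in each case we have found $\max_I\Phi$
to within the stated error. Insert it into~\eqref{eq:reduced}, and use
$kn=n^{1+\de}+O(n)$, $k^2=n^{2\de}+O(n)$ and
$k^2\log(1/\ve)=(1-\de)\,n^{2\de}\log n+O(n\log n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:corr}}

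Apply~\eqref{eq:stirling} to each of the $O(n)$ binomial coefficients in~\eqref{eq:G}:
$$
\log\rG_{n,\de}(B,C)=2k\,F(p,k+n)+2n\,F(q,k+n)-F\bigl(N,(k+n)^2\bigr)+O(n\log n).
$$
The function $F$ is homogeneous of degree one and smooth for positive arguments. So up to
$O(n\log n)$, the right-hand side is $n^2$ times
$$
2\ve\,F(BC,1+\ve)+2F(C,1+\ve)-F\bigl(C+\ve BC,(1+\ve)^2\bigr).
$$
Expand this to first order in~$\ve$. The derivatives of $F$ in its second argument
cancel, leaving $f(C)+\ve\bigl[2f(BC)-BCf'(C)\bigr]+O(\ve^2)$. Thus, for every $B>0$,
$$
\log\rG_{n,\de}(B,C)=f(C)\,n^2+h(BC)\,n^{1+\de}+O\bigl(n^{2\de}+n\log n\bigr).
$$
Subtracting this from the expansions in Theorem~\ref{thm:main} gives the limit. It is
positive for $B>B_c$, since $B_cC$ is the unique maximum point of~$h$. \qed

\section{Final remarks}

\subsection{}\label{ss:credit}
Lemma~\ref{lem:balance} says that $\rT(\ba,\bb)$ is monotone in the dominance order.
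Barvinok \cite[(2.4)]{B1} derived this from the corresponding property of Kostka numbers.
The reduction to two rows is used by Wu~\cite[\S3]{W2}, with the same generating
function, to show that uniform margins maximize the number of tables. That result is the
discrete version of a lemma of Chatterjee, Diaconis and Sly~\cite[\S3.1]{CDS} on volumes.
The unimodality of the coefficients $c_r$ is classical, see e.g.~\cite{BTK}.

In \cite{CDS,W2}, monotonicity bounds an unknown count from above by the known count for
uniform margins. In~\eqref{eq:pigeon} we use it within each group of equal margins, and
to get a lower bound. We have not seen this step applied to Barvinok margins before.

\subsection{}\label{ss:other}
The critical value $1+\sqrt2$ goes back to Barvinok~\cite{B3}. The general value $B_c$
appears in~\cite{DLP}, as does the observation that the four block sums have one degree of
freedom. The maximum in Proposition~\ref{prop:blocks} is the entropy of the typical table,
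so the proposition is the case of Barvinok's estimate~\cite{B2,B3} that is needed in~\cite{LP}.

Estimates of this kind have since been proved by Br\"and\'en, Leake and Pak~\cite{BLP}
using Lorentzian polynomials, and by Leake and Mohammadi Yekta~\cite{LM} using a
log-concavity theorem for unimodular polytopes together with the capacity method. Either
could replace the first input of~\cite{LP}. Their proofs are considerably longer than that
of~\eqref{eq:pigeon}, but they cover all margins, while our argument is useful only when
the margins take few distinct values.

\subsection{}
The error $O(n\log n)$ is already present in~\eqref{eq:pigeon}, and our method does not
see below it. For $B<B_c$, Wu~\cite{W1} studies finer asymptotics by means of the
Barvinok--Hartigan formula~\cite{BH} and the analysis of the typical table in~\cite{DLP}.
That formula requires all entries of the typical table to have the same order, which
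fails for $B\ge B_c$. It would be interesting to determine the term of order $n\log n$ in this range.

\end{document}
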